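\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cscr}{\mathscr C}
\newcommand{\Fscr}{\mathscr F}
\newcommand{\Hscr}{\mathscr H}
\newcommand{\Kscr}{\mathscr K}
\newcommand{\Wscr}{\mathscr W}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\allowdisplaybreaks

\title[Sharp reversed HLS inequalities in higher rank]
{Sharp reversed Hardy--Littlewood--Sobolev inequalities on Grassmannians and on the matrix half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp reversed Hardy--Littlewood--Sobolev inequality on real, complex and quaternionic Grassmannians of every rank. It holds for every exponent $\lambda>0$ and in multilinear form, and we find all of its extremal functions. In affine coordinates it contains the sharp inequality for the kernel $|\det(X-Y)|^\lambda$ on square matrices. We also obtain the sharp inequality between a Grassmannian and the symmetric space of positive definite matrices, which plays the role of the half space, and limiting inequalities of logarithmic and of Blaschke--Santal\'o type. The proofs rest on a new symmetrization principle, in which the symmetry of a minimizer comes from a variance bound for a system of many particles.
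\end{abstract}

\maketitle

\section{Introduction}

A reversed Hardy--Littlewood--Sobolev (HLS) inequality bounds an integral with a positive power of a distance from below by $L^p$ quasi-norms with $p<1$. For negative powers, the sharp conformally invariant HLS inequality is due to Lieb \cite{l1983} on $\R^N$ and to Frank and Lieb \cite{fl2012} on the Heisenberg group. For positive powers, two results form the background of this paper. The first was found by Dou and Zhu and by Beckner, and was reproved by Ng\^o and Nguyen. We state it on the sphere, with the uniform probability measure.

\begin{theorem}[see \cite{dz2015,beckner2015,nn2017a}]\label{thmSphere}
Let $\lambda>0$ and $p=2N/(2N+\lambda)$. Among nonnegative functions on $\mathbb S^N$ with $\|f_1\|_p=\|f_2\|_p=1$, the integral $\iint f_1(x)|x-y|^\lambda f_2(y)\,dx\,dy$ is minimized by the constants.
\end{theorem}

In \cite{nn2017b}, which is our starting point, Ng\^o and Nguyen moved one of the two functions from the boundary of a half space to its interior. They proved the inequality, described the extremal functions in the conformal case, and derived a logarithmic limit.

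The second result comes from convex geometry, and its symmetry group is the special linear group. It is due to Lutwak and Zhang for $\lambda\geqslant1$. For $0<\lambda<1$, where convexity is lost, it was obtained much later by Adamczak, Paouris, Pivovarov and Simanjuntak.

\begin{theorem}[see \cite{lz1997,apps}]\label{thmLZ}
Let $\lambda>0$ and $p=n/(n+\lambda)$. Among nonnegative functions on $\mathbb S^{n-1}$ with $\|f_1\|_p=\|f_2\|_p=1$, the integral $\iint f_1(x)|x\cdot y|^\lambda f_2(y)\,dx\,dy$ is minimized by the constants.
\end{theorem}

Both theorems give the sharp lower bound for a Knapp--Stein intertwining operator on a compact symmetric space of rank one. The corresponding operators in higher rank are the cosine transforms on Grassmannians. Their ranges and spectra are well understood \cite{ab2004,op2012}. As far as we know, however, their sharp lower bound has not been found for any $\lambda>0$, not even for two-planes in $\R^4$. The aim of this paper is to find it in every rank and for every $\lambda>0$.

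We need some notation. Let $\F$ be $\R$, $\mathbf C$ or $\mathbf H$, let $V=\F^n$ be the standard right Hermitian vector space, and put
\[
d=\dim_{\R}\F,\qquad m=dn.
\]
Subspaces and linear maps are understood over $\F$. We write $\Gr_k$ for the Grassmannian of $k$-dimensional subspaces of $V$, and $dE$ for its unitarily invariant probability measure. If $g$ is linear and $E$ is a subspace, $|g|_E$ denotes the $d$-th root of the factor by which $g$ multiplies real volume in $E$. We set
\[
|\det g|=|g|_V,\qquad G=\{g:\ |\det g|=1\}.
\]

Fix positive integers $k_1,\dots,k_r$ with $r\geqslant2$ and $k_1+\dots+k_r=n$. For $E_i\in\Gr_{k_i}$, the \emph{subspace determinant} $[E_1,\dots,E_r]\in[0,1]$ is $|\det|$ of a matrix whose columns are orthonormal bases of $E_1,\dots,E_r$. Finally, let
\begin{equation}\label{eqConstant}
\Cscr_\lambda=\frac{A_n(\lambda)}{A_{k_1}(\lambda)\cdots A_{k_r}(\lambda)},
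\qquad
A_k(\lambda)=\prod_{j=n-k+1}^n\frac{\Gamma((dj+\lambda)/2)}{\Gamma(dj/2)}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thmMAIN}
Let $\lambda>0$ and $p=m/(m+\lambda)$. For all nonnegative $f_i\in L^p(\Gr_{k_i})$,
\begin{equation}\label{eqMAIN}
\int_{\Gr_{k_1}}\!\cdots\int_{\Gr_{k_r}}[E_1,\dots,E_r]^\lambda\prod_{i=1}^rf_i(E_i)\,dE_i\geqslant\Cscr_\lambda\prod_{i=1}^r\|f_i\|_p .
\end{equation}
\end{theorem}

The constant is attained, and the extremal functions are unique up to the symmetries of the problem.

\begin{theorem}\label{thmEXTREMAL}
Suppose that $\|f_i\|_p>0$ for every $i$. Then equality holds in \eqref{eqMAIN} if and only if there are $g\in G$ and $c_1,\dots,c_r>0$ such that
\[
f_i(E)=c_i\,|g|_E^{-m-\lambda}\quad\text{for a.e. }E\in\Gr_{k_i},\qquad i=1,\dots,r.
\]
\end{theorem}

Several known inequalities are special cases of \eqref{eqMAIN}. For $n=2$ it is Theorem \ref{thmSphere} on $\mathbb S^1$, $\mathbb S^2$ and $\mathbb S^4$. For $\F=\R$ and $(k_1,k_2)=(1,n-1)$ it is Theorem \ref{thmLZ}. When all $k_i=1$ it is a homogeneous form of Busemann's random simplex inequality \cite{busemann}; see \cite{sw} for complex and quaternionic versions of the latter.

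Taking $r=2$ and $k_1=k_2=k$, and passing to affine coordinates, we obtain a reversed HLS inequality in which the distance is replaced by a determinant. Other inequalities for determinants of matrices are studied in \cite{chen}.

\begin{corollary}\label{corMatrix}
Let $k\geqslant1$, $\lambda>0$ and $p=2dk/(2dk+\lambda)$. For all nonnegative $f_1,f_2\in L^p(\F^{k\times k})$,
\[
\iint f_1(X)\,|\det(X-Y)|^\lambda f_2(Y)\,dX\,dY\geqslant\kappa^{-\lambda/(dk)}\,\Cscr_\lambda\,\|f_1\|_p\|f_2\|_p,
\]
where $\Cscr_\lambda$ is given by \eqref{eqConstant} with $n=2k$ and $k_1=k_2=k$, and
\[
\kappa=\pi^{dk^2/2}\prod_{j=1}^k\frac{\Gamma(dj/2)}{\Gamma(d(k+j)/2)}.
\]
For nonzero functions, equality holds if and only if $f_1$ and $f_2$ are multiples of one and the same function
\[
\big|\det\big(T+(X-X_0)^*S(X-X_0)\big)\big|^{-dk-\lambda/2},
\]
with $X_0\in\F^{k\times k}$ and $S,T$ positive definite.
\end{corollary}

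Next we turn to the half space. In higher rank its role is played by the symmetric space
\[
\Hscr=\{M\in\F^{n\times n}:\ M=M^*>0,\ |\det M|=1\},
\]
with a measure $dM$ invariant under $M\mapsto g^*Mg$, $g\in G$. Each $\Gr_k$ is a boundary of $\Hscr$, and its Poisson kernel is a power of $|M^{1/2}|_E$. The associated spherical function is
\[
\varphi_\lambda(M)=\int_{\Gr_k}|M^{1/2}|_E^\lambda\,dE .
\]

\begin{theorem}\label{thmHALF}
Let $1\leqslant k\leqslant n-1$, $\lambda>0$, $q>0$, $p_1=m/(m+\lambda)$ and $p_2=q/(q+1)$. If
\begin{equation}\label{eqRange}
q\lambda>\frac{m(n-1)}{\min\{k,n-k\}},
\end{equation}
then $Z=\int_\Hscr\varphi_\lambda^{-q}\,dM$ is finite, and for all nonnegative $f_1\in L^{p_1}(\Gr_k)$ and $f_2\in L^{p_2}(\Hscr)$,
\begin{equation}\label{eqHALF}
\int_\Hscr\int_{\Gr_k}f_1(E)\,|M^{1/2}|_E^\lambda\,f_2(M)\,dE\,dM\geqslant Z^{-1/q}\,\|f_1\|_{p_1}\|f_2\|_{p_2}.
\end{equation}
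Equality holds for $f_1=1$ and $f_2=\varphi_\lambda^{-q-1}$. If \eqref{eqRange} fails, no inequality of this form holds with a positive constant.
\end{theorem}

For $n=2$, the space $\Hscr$ is the hyperbolic half space $\R^{d+1}_+$, and the choice $q\lambda=2(d+1)$ gives the conformal inequality of \cite{nn2017b} in that dimension. We do not classify the extremal functions of \eqref{eqHALF}.

Let us describe the proofs. Write each subspace as the graph of a linear functional over a subspace of a fixed hyperplane. Similar coordinates underlie the work of Meyer and Pajor \cite{mp1990} and of Milman and Yehudayoff \cite{my2023}. The reflection in the hyperplane changes the sign of the functionals, and the kernel is a power of a seminorm in them. In higher rank, however, each functional ranges over a space of dimension larger than one, and the kernel is not convex if $\lambda<1$. So neither Steiner symmetrization nor the Brunn--Minkowski inequality covers the problem.

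We proceed differently. First we rewrite the inequality as a minimization of a free energy, in the spirit of the moment-entropy inequalities of \cite{lyz2004}. This free energy is the mean-field limit, in the sense of \cite{ms1982}, of a system of $N$ particles. Given suitable auxiliary variables, the particle system is a Gaussian vector conditioned on a symmetric convex set. The Brascamp--Lieb inequality then shows that its empirical measures are almost symmetric. Since the particle system does not depend on the hyperplane, one minimizer inherits all the symmetries at once.

The auxiliary variables are of the kind used by Edwards and Sokal \cite{es1988}. Mixtures were already used to overcome the lack of convexity in \cite{apps}, and log-concavity is used to control mean-field limits in \cite{lmy}. The resulting principle, Proposition \ref{propSYM} below, appears to be new.

The principle produces only one symmetric minimizer, but it applies to every increasing function of the kernel. By varying this function we show that a power of any extremal tuple is extremal for $\lambda=2$. That case can be solved by hand, and Theorem \ref{thmEXTREMAL} follows.

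Finally, we record the limits $\lambda\to0$ and $\lambda\to\infty$ of Theorem \ref{thmMAIN}. The first is a log-HLS inequality; compare \cite{cl1992,nn2017b}. The second contains the Blaschke--Santal\'o inequality for symmetric convex bodies.

\begin{corollary}\label{corLIMIT}
\textup{(i)} If $f_i$ are probability densities on $\Gr_{k_i}$ with $\int f_i\ln f_i<\infty$, then
\[
-\int\ln[E_1,\dots,E_r]\prod_if_i(E_i)\,dE_i\leqslant\frac1m\sum_i\int f_i\ln f_i\,dE-\frac{d\Cscr_\lambda}{d\lambda}\Big|_{\lambda=0}.
\]
\textup{(ii)} If $\phi_i:\Gr_{k_i}\to(0,\infty)$ are measurable and $[E_1,\dots,E_r]\leqslant\prod_i\phi_i(E_i)$ for all $E_1,\dots,E_r$, then
\[
\prod_i\int_{\Gr_{k_i}}\phi_i^{-m}\,dE\leqslant1 .
\]
In both parts equality holds when all the functions are equal to $1$.
\end{corollary}

\section{A symmetrization principle for free energies}\label{secSYM}

In this section $X_1,\dots,X_r$ are smooth manifolds with Borel probability measures $\gamma_i$, the numbers $\alpha_i$ and $\varepsilon$ are positive, and $W:X_1\times\dots\times X_r\to[0,\infty)$ is continuous. For a tuple $\mu=(\mu_1,\dots,\mu_r)$ of probability measures we put
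\[
\Wscr(\mu)=\int W\,d\mu_1\cdots d\mu_r,\qquad I(\mu)=\sum_{i=1}^r\alpha_iH(\mu_i|\gamma_i)+\Wscr(\mu),
\]
where $H$ denotes relative entropy. Spaces of probability measures carry the weak topology.

Let $\sigma=(\sigma_1,\dots,\sigma_r)$, where $\sigma_i$ is a smooth involution of $X_i$. We call $\sigma$ \emph{admissible} if there are probability spaces $(\Omega_i,\beta_i)$ and measurable maps $T_i:\Omega_i\times\R^{n_i}\to X_i$ with the following properties.
\begin{itemize}
\item[(A1)] $\gamma_i$ is the image under $T_i$ of the product of $\beta_i$ and the Gaussian probability measure proportional to $e^{-\varepsilon|a|^2}da$. Moreover, $\sigma_iT_i(\omega,a)=T_i(\omega,-a)$.
\item[(A2)] For each $\phi\in C_c^\infty(X_i)$, the functions $a\mapsto\phi(T_i(\omega,a))$ are Lipschitz, uniformly in $\omega$.
\item[(A3)] For all $\omega_1,\dots,\omega_r$, the function
\[
(a_1,\dots,a_r)\mapsto W\big(T_1(\omega_1,a_1),\dots,T_r(\omega_r,a_r)\big)
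\]
is even and has convex sublevel sets.
\end{itemize}
The spaces $\Omega_i$ and the maps $T_i$ may depend on $\sigma$.

\begin{proposition}\label{propSYM}
If $I$ is not identically $+\infty$, then it has a minimizer $\nu$ such that $\nu_i$ is invariant under $\sigma_i$ for every $i$ and every admissible $\sigma$.
\end{proposition}

We use two classical facts.

The first is a consequence of the variance inequality of Brascamp and Lieb \cite[Theorem 4.1]{bl1976}. Let $a$ have density proportional to $e^{-\varepsilon|a|^2}$ on a convex set of positive measure in a Euclidean space, and let $\psi$ be Lipschitz. Then
\begin{equation}\label{eqBL}
\operatorname{Var}\psi(a)\leqslant\frac{\operatorname{Lip}(\psi)^2}{2\varepsilon}.
\end{equation}

For the second, suppose that $W$ is bounded, so that $\Wscr$ is bounded and continuous. Let $N_i=\lceil\alpha_iN\rceil$. For points $x_{ij}\in X_i$, $1\leqslant j\leqslant N_i$, let $L=(L_1,\dots,L_r)$ be the tuple of empirical measures $L_i=N_i^{-1}\sum_j\delta_{x_{ij}}$. Let $\mathbb P_N$ be the probability measure proportional to
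\[
e^{-N\Wscr(L)}\prod_{i,j}d\gamma_i(x_{ij}).
\]
Sanov's theorem and Varadhan's lemma \cite[Theorems 6.2.10 and 4.3.1, Exercise 4.3.11]{dembo} show that $I$ has compact sublevel sets and that, for every closed set $\mathcal C$,
\begin{equation}\label{eqLDP}
\limsup_{N\to\infty}\frac1N\ln\mathbb P_N(L\in\mathcal C)\leqslant\min I-\inf_{\mathcal C}I .
\end{equation}

\begin{proof}[Proof of Proposition \ref{propSYM}]
In the first two steps $W$ is bounded.

\smallskip
\noindent\textbf{Step 1}. \textit{The empirical measures are almost symmetric.}
Fix an admissible $\sigma$, an index $i$ and $\phi\in C_c^\infty(X_i)$. We claim that
\begin{equation}\label{eqVariance}
\mathbb E_N\Big(\int(\phi-\phi\circ\sigma_i)\,dL_i\Big)^2\leqslant\frac{C}{N},
\end{equation}
with $C$ independent of $N$.

Let $\theta=N/(N_1\cdots N_r)$. For a multi-index $J=(j_1,\dots,j_r)$ put $x_J=(x_{1j_1},\dots,x_{rj_r})$. Then
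\[
e^{-N\Wscr(L)}=\prod_Je^{-\theta W(x_J)}=\prod_J\int_0^\infty\chi_{\{W(x_J)\leqslant\tau_J\}}\,\theta e^{-\theta\tau_J}\,d\tau_J .
\]
Write $x_{lj}=T_l(\omega_{lj},a_{lj})$ for all $l$ and $j$. By (A1), $\mathbb P_N$ is obtained as follows. Take all the $\omega_{lj}$, $a_{lj}$ and $\tau_J$ independent, with laws $\beta_l$, Gaussian and exponential respectively, and condition on the event that $W(x_J)\leqslant\tau_J$ for every $J$.

Now condition further on all the $\omega_{lj}$ and $\tau_J$. The vector $a=(a_{lj})$ then has density proportional to $e^{-\varepsilon|a|^2}$ on the set
\[
\bigcap_J\{a:\ W(x_J)\leqslant\tau_J\},
\]
which is convex and centrally symmetric by (A3). The quantity in \eqref{eqVariance} is
\[
\psi(a)=\frac1{N_i}\sum_{j=1}^{N_i}\big(\phi(T_i(\omega_{ij},a_{ij}))-\phi(T_i(\omega_{ij},-a_{ij}))\big).
\]
This function is odd, so its conditional mean is zero. By (A2) and the Cauchy--Schwarz inequality, $\operatorname{Lip}(\psi)\leqslant CN_i^{-1/2}$. Applying \eqref{eqBL} and averaging over the conditioning, we get \eqref{eqVariance}.

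\smallskip
\noindent\textbf{Step 2}. \textit{A symmetric minimizer for bounded $W$.}
Take $\delta>0$ and finitely many triples $(\sigma,i,\phi)$ as above. Let $\mathcal C$ be the closed set of all $\mu$ such that
\[
\Big|\int(\phi-\phi\circ\sigma_i)\,d\mu_i\Big|\leqslant\delta
\]
for each of these triples. The measure $\mathbb P_N$ does not depend on $\sigma$, so \eqref{eqVariance} gives $\mathbb P_N(L\in\mathcal C)\to1$. By \eqref{eqLDP}, $\inf_{\mathcal C}I=\min I$. Hence $\mathcal C$ meets the compact set of minimizers of $I$.

Any finite intersection of such sets $\mathcal C$ contains another one. By compactness, some minimizer lies in all of them, and this minimizer has the required invariance.

\smallskip
\noindent\textbf{Step 3}. \textit{Unbounded $W$.}
Let $I_l$ be the functional built from $\min\{W,l\}$. Condition (A3) is preserved by this truncation. So $I_l$ has a minimizer $\nu^l$ which is invariant under every $\sigma$ that is admissible for $W$.

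Since $I_l(\nu^l)\leqslant\inf I<\infty$, the relative entropies of $\nu^l$ are bounded, and a subsequence converges to an invariant tuple $\nu$. For each fixed $l_0$, lower semicontinuity gives
\[
I_{l_0}(\nu)\leqslant\liminf_lI_l(\nu^l)\leqslant\inf I .
\]
Letting $l_0\to\infty$ shows that $\nu$ minimizes $I$.
\end{proof}

\section{The reversed HLS inequalities: Proof of Theorems \ref{thmMAIN} and \ref{thmHALF}}

\subsection{Preliminaries}

For $g\in G$ we have
\begin{equation}\label{eqCovariance}
\begin{gathered}
\int_{\Gr_k}\phi(gE)\,|g|_E^{-m}\,dE=\int_{\Gr_k}\phi(E)\,dE,\\
[gE_1,\dots,gE_r]\prod_i|g|_{E_i}=[E_1,\dots,E_r].
\end{gathered}
\end{equation}
The second identity is the multiplicativity of the determinant. For the first, note that the tangent space of $\Gr_k$ at $E$ is $\operatorname{Hom}(E,V/E)$, so the Jacobian of $E\mapsto gE$ is $|g|_E^{-d(n-k)}|g|_E^{-dk}$. By \eqref{eqCovariance}, both sides of \eqref{eqMAIN} are unchanged when every $f_i(E)$ is replaced by $f_i(gE)|g|_E^{-m-\lambda}$.

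Next, the columns of a standard Gaussian $n\times k$ matrix over $\F$ span a uniformly distributed subspace. This subspace is independent of the $d$-th root $v$ of the real Jacobian of the matrix. By the Gram--Schmidt process, $v$ is a product of independent $\chi$-variables with $dj$ degrees of freedom, $n-k<j\leqslant n$. Thus $\mathbb Ev^\lambda=2^{k\lambda/2}A_k(\lambda)$. Splitting a Gaussian $n\times n$ matrix into blocks of $k_1,\dots,k_r$ columns gives
\begin{equation}\label{eqMean}
\int[E_1,\dots,E_r]^\lambda\,dE_1\cdots dE_r=\Cscr_\lambda .
\end{equation}
In particular, the functions listed in Theorem \ref{thmEXTREMAL} give equality in \eqref{eqMAIN}.

For a unit vector $e\in V$ let $V'=e^\perp$, and define the reflection
\[
\sigma_e(x+ey)=x-ey,\qquad x\in V',\ y\in\F .
\]
Two distinct lines have unit generators $x,y$ with real inner product, and the reflection along $x-y$ exchanges them. Applying this to the vectors of an orthonormal basis one after another, we see that \emph{the reflections generate a group which is transitive on each $\Gr_k$}.

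Fix $e$. Every $E\in\Gr_k$ which does not contain $e$ is, in a unique way, a graph
\[
E=\{x+es(x):\ x\in E'\},
\]
where $E'\subset V'$ has dimension $k$ and $s:E'\to\F$ is linear. We write $\jb s=(1+|s|^2)^{1/2}$. The map $x\mapsto x+es(x)$ multiplies real volume by $\jb s^d$.

\begin{lemma}\label{lemChart}
In these coordinates,
\begin{equation}\label{eqMeasure}
dE=c\,\jb s^{-m}\,ds\,dE',
\end{equation}
where $ds$ is Lebesgue measure and $c>0$ is a constant. Moreover, suppose that $E_1',\dots,E_r'$ span $V'$. Then the relations $x_1+\dots+x_r=0$ with $x_i\in E_i'$ form a line, and for a relation of unit length
\begin{equation}\label{eqKernel}
[E_1,\dots,E_r]\prod_i\jb{s_i}=\Delta\,\Big|\sum_is_i(x_i)\Big| ,
\end{equation}
where $\Delta>0$ depends only on $E_1',\dots,E_r'$. If the $E_i'$ do not span $V'$, then $[E_1,\dots,E_r]=0$.
\end{lemma}

\begin{proof}
For a linear map $\ell:V'\to\F$, consider the shear $g(x+ey)=x+e(y+\ell(x))$. It belongs to $G$, it maps $(E',s)$ to $(E',s+\ell|_{E'})$, and $|g|_E=\jb{s+\ell|_{E'}}/\jb s$. By \eqref{eqCovariance}, the smooth measure $\jb s^mdE$ is invariant under all shears, so its density does not depend on $s$. Invariance under the unitary group of $V'$ now gives \eqref{eqMeasure}.

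The $d$-th power of the left hand side of \eqref{eqKernel} is the real Jacobian of the map
\[
E_1'\oplus\dots\oplus E_r'\to V,\qquad(v_i)\mapsto\sum_iv_i+e\sum_is_i(v_i).
\]
The domain has dimension $n$ and $V'$ has dimension $n-1$, so the relations form a line. Split the domain into this line and its orthogonal complement, and split the target into $e\F$ and $V'$. The map becomes block triangular, and \eqref{eqKernel} follows. The last statement is clear.
\end{proof}

\subsection{A common formulation}

We first settle the integrability in Theorem \ref{thmHALF}. Let $e^{\xi_1}\geqslant\dots\geqslant e^{\xi_n}$ be the eigenvalues of $M^{1/2}$, and let $\Pi$ be the orthogonal projection onto the span of the first $k$ eigenvectors. Then
\[
e^{\xi_1+\dots+\xi_k}|\Pi|_E\leqslant|M^{1/2}|_E\leqslant e^{\xi_1+\dots+\xi_k},
\]
so $\varphi_\lambda(M)$ is comparable to $e^{\lambda(\xi_1+\dots+\xi_k)}$. In polar coordinates $dM$ has density proportional to $\prod_{i<j}\sinh^d(\xi_i-\xi_j)$; see \cite[Chapter I, Theorem 5.8]{helgason}. Comparing the exponents on the extreme rays of the chamber, we see that $Z<\infty$ if and only if
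\[
q\lambda\min\{j,k\}\,(n-\max\{j,k\})>m\,j(n-j)\qquad\text{for }1\leqslant j\leqslant n-1 .
\]
The strongest of these conditions occurs at $j=1$ or $j=n-1$, and it is \eqref{eqRange}.

For $f_1=1$ and $f_2=\varphi_\lambda^{-q-1}\chi_U$, the quotient of the left hand side of \eqref{eqHALF} by $\|f_1\|_{p_1}\|f_2\|_{p_2}$ equals $(\int_U\varphi_\lambda^{-q}dM)^{-1/q}$. This proves the last two assertions of Theorem \ref{thmHALF}. From now on we assume \eqref{eqRange}.

We treat the two inequalities together. We use probability spaces $(Y_i,dy_i)$, a continuous kernel $\Kscr\geqslant0$, exponents $q_i>0$ and a constant $\Cscr$, chosen in one of the following two ways.

\smallskip
\noindent\textbf{Case 1}. Here $Y_i=\Gr_{k_i}$, $q_i=m/\lambda$, $\Kscr=[E_1,\dots,E_r]^\lambda$ and $\Cscr=\Cscr_\lambda$.

\smallskip
\noindent\textbf{Case 2}. Here $r=2$, $Y_1=\Gr_k$, $q_1=m/\lambda$, $Y_2=\Hscr$, $q_2=q$, and
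\[
dy_2=Z^{-1}\varphi_\lambda^{-q}\,dM,\qquad\Kscr=\frac{|M^{1/2}|_E^\lambda}{\varphi_\lambda(M)},\qquad\Cscr=1 .
\]

With $p_i=q_i/(q_i+1)$, we have to prove
\begin{equation}\label{eqCommon}
B(f):=\int\Kscr\prod_if_i\,dy_i\geqslant\Cscr\prod_i\|f_i\|_{L^{p_i}(dy_i)} .
\end{equation}
In Case 2 this is \eqref{eqHALF} for the pair $(f_1,\varphi_\lambda^{-q-1}f_2)$.

Let $X_i=Y_i\times(0,\infty)$, with the measure $dx_i=\Gamma(q_i)^{-1}t_i^{q_i-1}dt_i\,dy_i$. On $X_1\times\dots\times X_r$ define
\[
D=t_1\cdots t_r\,\Kscr(y_1,\dots,y_r).
\]
For a probability density $\mu_i$ on $X_i$, let $h(\mu_i)=-\int\mu_i\ln\mu_i\,dx_i$. For a tuple $\mu$ with finite entropies we write $\mathbb E_\mu$ for the expectation under the product measure. For a continuous nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$ we put
\[
\Fscr_\Phi(\mu)=\sum_i\frac{h(\mu_i)}{q_i}-\mathbb E_\mu\Phi(D).
\]
We write $\Fscr$ when $\Phi$ is the identity. Let
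\[
\mathscr S=r-1-\ln(\Cscr q_1\cdots q_r).
\]
We compute $\Fscr$ on two kinds of tuples.

\smallskip
\noindent\textit{Lifts of functions.} Let $f_i\geqslant0$ be bounded and compactly supported, with $\|f_i\|_{p_i}=1$. Then $0<B(f)<\infty$. Choose $c_i>0$ with $\prod_ic_i=B(f)\prod_iq_i$, and define the \emph{lift} $\mu$ of $f$ by
\[
\mu_i(y,t)=c_i^{q_i}\exp\big(-c_i\,t\,f_i(y)^{-1/(q_i+1)}\big),
\]
with $\mu_i=0$ where $f_i=0$. Under $\mu_i$, the point $y_i$ has density $f_i^{p_i}$, and
\[
t_i=c_i^{-1}R_i\,f_i(y_i)^{1/(q_i+1)},
\]
where $R_i$ is a Gamma variable with parameter $q_i$, independent of $y_i$. Hence $h(\mu_i)=q_i(1-\ln c_i)$ and $\mathbb E_\mu D=B(f)\prod_i(q_i/c_i)=1$. Therefore
\begin{equation}\label{eqLift}
\Fscr(\mu)=\mathscr S+\ln\frac{\Cscr}{B(f)}.
\end{equation}

\smallskip
\noindent\textit{Radial tuples.} We call a tuple $\nu$ \emph{radial} if its entropies are finite and $\nu_i$ depends only on $t_i$ whenever $Y_i$ is a Grassmannian. Let $\bar t_i=\mathbb E_\nu t_i$. By \eqref{eqMean} in Case 1, and by the definition of $\varphi_\lambda$ in Case 2,
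\[
u:=\mathbb E_\nu D=\Cscr\,\bar t_1\cdots\bar t_r .
\]
Suppose that $u<\infty$, and let $\pi_i$ be the probability density $(q_i/\bar t_i)^{q_i}e^{-q_it/\bar t_i}$ on $X_i$. Then
\[
h(\nu_i)=q_i\ln(\bar t_i/q_i)+q_i-H(\nu_i|\pi_i),
\]
and so
\begin{equation}\label{eqRadial}
\Fscr(\nu)=\mathscr S-(u-1-\ln u)-\sum_i\frac{H(\nu_i|\pi_i)}{q_i}\leqslant\mathscr S .
\end{equation}

\subsection{Reduction to radial tuples}

\begin{lemma}\label{lemReduction}
Let $\mu$ be a lift. Let $\Phi\geqslant0$ be continuous and nondecreasing, with $\mathbb E_\mu\Phi(D)<\infty$. For every $\delta>0$ there is a radial tuple $\nu$ such that $\Fscr_\Phi(\nu)\geqslant\Fscr_\Phi(\mu)-\delta$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{propSYM} with $W=\Phi(D)$, $\alpha_i=1/q_i$, and $\gamma_i$ proportional to $e^{-\varepsilon U_i}dx_i$, for confining potentials $U_i\geqslant0$ defined below. A reflection $\sigma_e$ acts on $X_i$ through $E\mapsto\sigma_eE$ or $M\mapsto\sigma_eM\sigma_e$. We show that this action is admissible for every $e$. The potentials do not depend on $e$.

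\smallskip
\noindent\textbf{Step 1}. \textit{Conditions \textup{(A1)} and \textup{(A2)} for a Grassmannian factor $\Gr_k$.}
Write $t=\rho^\lambda$, so that $dx$ is a multiple of $\rho^{m-1}d\rho\,dE$, and let $U=\rho^2$. In the coordinates of Lemma \ref{lemChart} put
\[
\rho'=\rho/\jb s,\qquad a=\rho's,\qquad\omega=(E',\rho').
\]
Then $\rho^2=\rho'^2+|a|^2$, and \eqref{eqMeasure} gives
\[
e^{-\varepsilon\rho^2}\rho^{m-1}\,d\rho\,dE=c\,\big(e^{-\varepsilon\rho'^2}\rho'^{\,m-1-dk}\,d\rho'\,dE'\big)\big(e^{-\varepsilon|a|^2}da\big).
\]
A measurable choice of an orthonormal basis of $E'$ identifies $a$ with a point of $\R^{dk}$. The reflection $\sigma_e$ fixes $\omega$ and changes the sign of $a$. This is (A1).

Let $a^*\in E'$ be the vector representing the functional $a$, and let $w=\rho'e-a^*$. Then $\rho=|w|$, and $E$ is the orthogonal complement of $w$ in $E'\oplus e\F$. Thus $(E,\rho)$ is a smooth function of $w\neq0$. By unitary invariance, its derivative is bounded uniformly in $E'$ when $|w|$ stays in a compact subset of $(0,\infty)$. This gives (A2).

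\smallskip
\noindent\textbf{Step 2}. \textit{Conditions \textup{(A1)} and \textup{(A2)} for the factor $\Hscr$.}
Write $t=\varphi_\lambda(M)\varrho^\lambda$, and identify $X_2$ with the cone of all positive definite matrices by means of $Q=\varrho^{2/k}M$. Then $dx$ is a multiple of $\varrho^{q\lambda-1}d\varrho\,dM$, which is invariant under $Q\mapsto g^*Qg$ for $g\in G$.

Let $U=\tr Q$. Since $\varphi_\lambda(M)\leqslant(\tr M)^{k\lambda/2}$, we have
\[
\int e^{-\varepsilon U}dx=c_\varepsilon\int_\Hscr(\tr M)^{-qk\lambda/2}\,dM\leqslant c_\varepsilon Z<\infty .
\]
Completing the square, we write the Hermitian form of $Q$ uniquely as
\[
Q[x+ey]=Q'[x]+b^2|y-\ell(x)|^2,
\]
where $Q'$ is positive definite on $V'$, $b>0$, and $\ell:V'\to\F$ is linear. Shears fix $\omega=(Q',b)$ and translate $\ell$. Hence the density of $dx$ in these coordinates does not depend on $\ell$.

With $a=b\ell$ we have $\tr Q=\tr Q'+b^2+|a|^2$, and $\sigma_e$ changes the sign of $a$. This is (A1). Since $Q[x+ey]=Q'[x]+|by-a(x)|^2$, the derivative of $Q$ with respect to $a$ is bounded by a constant times $(\tr Q)^{1/2}$. This gives (A2).

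\smallskip
\noindent\textbf{Step 3}. \textit{Condition \textup{(A3)}.}
Fix the variables $\omega_i$. In Case 1, Lemma \ref{lemChart} shows that either $D$ vanishes identically or
\[
D^{1/\lambda}=\rho_1'\cdots\rho_r'\,\Delta\,\Big|\sum_i\frac{a_i(x_i)}{\rho_i'}\Big| .
\]
In Case 2, the pullback of $Q$ to $E'$ under $x\mapsto x+es(x)$ is $Q'[x]+b^2|s(x)-\ell(x)|^2$. Hence
\[
D^{1/\lambda}=\rho\,|Q^{1/2}|_E=\rho'\,|Q'^{1/2}|_{E'}\Big(1+b^2\big\|s-\ell|_{E'}\big\|_*^2\Big)^{1/2},
\]
where $\|\cdot\|_*$ is the norm dual to the norm $Q'[x]^{1/2}$ on $E'$, and where $s=a_1/\rho'$ and $\ell=a_2/b$.

In both cases $D^{1/\lambda}$ is an even convex function of $(a_1,\dots,a_r)$. Since $\Phi$ is nondecreasing, (A3) follows.

\smallskip
\noindent\textbf{Step 4}. \textit{Conclusion.}
Every $\mathbb E_\mu U_i$ is finite, because $f_i$ is bounded and compactly supported. Whenever $\mathbb E_\nu U_i<\infty$, we have
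\[
H(\nu_i|\gamma_i)=-h(\nu_i)+\varepsilon\,\mathbb E_\nu U_i+\ln\int e^{-\varepsilon U_i}dx_i .
\]
In particular $I(\mu)<\infty$. Let $\nu$ be the minimizer given by Proposition \ref{propSYM}. Its relative entropies are finite and $\int e^{\varepsilon U_i/2}d\gamma_i<\infty$. Hence $\mathbb E_\nu U_i$ and $h(\nu_i)$ are finite. The inequality $I(\nu)\leqslant I(\mu)$ now yields
\[
\Fscr_\Phi(\nu)\geqslant\Fscr_\Phi(\mu)-\varepsilon\sum_i\frac{\mathbb E_\mu U_i}{q_i}.
\]

Each $\nu_i$ is invariant under all reflections, hence under the compact group which they generate topologically. This group is transitive on every Grassmannian. Averaging over it shows that, on a Grassmannian factor, $\nu_i$ is the product of $dE$ and a measure in $t$. So $\nu$ is radial, and it remains to take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmMAIN} and \ref{thmHALF}]
By monotone convergence and homogeneity, it suffices to prove \eqref{eqCommon} for bounded, compactly supported $f_i$ with $\|f_i\|_{p_i}=1$. Let $\mu$ be the lift of $f$. Lemma \ref{lemReduction} and \eqref{eqRadial} give $\Fscr(\mu)\leqslant\mathscr S$. By \eqref{eqLift}, this means $B(f)\geqslant\Cscr$.
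\end{proof}

\section{Classification of extremal functions: Proof of Theorem \ref{thmEXTREMAL}}

Throughout this section we are in Case 1, and $q=m/\lambda$. We have already seen that the stated functions give equality. We call $f=(f_1,\dots,f_r)$ \emph{$\lambda$-extremal} if $\|f_i\|_p=1$ for all $i$ and equality holds in \eqref{eqMAIN}.

\subsection{Reduction to the exponent two}

\begin{lemma}\label{lemRegular}
Let $f$ be $\lambda$-extremal, and let
\[
v_i(E_i)=\int[E_1,\dots,E_r]^\lambda\prod_{j\neq i}f_j(E_j)\,dE_j .
\]
Then $v_i$ is continuous and positive, and $f_i$ is a.e. equal to a constant multiple of $v_i^{-q-1}$.
\end{lemma}

\begin{proof}
For each fixed $E_i$ the kernel is positive almost everywhere, so $v_i>0$. By Fatou's lemma $v_i$ is lower semicontinuous, and therefore it has a positive lower bound. Since $\int f_iv_i=\Cscr_\lambda$, every $f_i$ is integrable. Dominated convergence now shows that every $v_i$ is continuous.

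By Theorem \ref{thmMAIN}, $f_i$ minimizes $\int\phi v_i$ among nonnegative $\phi$ with $\|\phi\|_p=1$. H\"older's inequality
\[
\int\phi^p\leqslant\Big(\int\phi v_i\Big)^p\Big(\int v_i^{-q}\Big)^{1-p}
\]
shows that the only minimizer is a multiple of $v_i^{-q-1}$.
\end{proof}

From now on, extremal functions are taken to be continuous and positive.

\begin{lemma}\label{lemTransfer}
If $f$ is $\lambda$-extremal, then the functions $f_i^{(m+2)/(m+\lambda)}$ form a $2$-extremal tuple.
\end{lemma}

\begin{proof}
Let $\mu$ be the lift of $f$. By \eqref{eqLift}, $\Fscr(\mu)=\mathscr S$. Let
\[
D_0=\frac{R_1\cdots R_r\,[E_1,\dots,E_r]^\lambda}{\Cscr_\lambda q^r},
\]
where the $E_i$ are uniformly distributed, the $R_i$ are Gamma variables with parameter $q$, and all of them are independent. We claim that the law of $D$ under $\mu$ is the law of $D_0$.

Let $\Psi\in C_c^1((0,\infty))$. For small $\tau\neq0$ \emph{of either sign}, the function $\Phi(z)=z+\tau\Psi(z)$ is nonnegative and nondecreasing. Lemma \ref{lemReduction}, with $\delta=\tau^2$, gives a radial tuple $\nu^\tau$ such that
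\begin{equation}\label{eqPerturb}
\big(\mathscr S-\Fscr(\nu^\tau)\big)+\tau\big(\mathbb E_{\nu^\tau}\Psi(D)-\mathbb E_\mu\Psi(D)\big)\leqslant\tau^2 .
\end{equation}
The first bracket is nonnegative by \eqref{eqRadial}. Since $\Psi$ is bounded, this bracket tends to zero as $\tau\to0$. Using \eqref{eqRadial} again, we see that the quantities attached to $\nu^\tau$ satisfy $u\to1$ and $H(\nu_i^\tau|\pi_i)\to0$.

By Pinsker's inequality, the total variation distance between the product of the $\nu_i^\tau$ and the product of the $\pi_i$ tends to zero. Under the latter product, $D$ has the law of $uD_0$. Hence
\[
\lim_{\tau\to0}\mathbb E_{\nu^\tau}\Psi(D)=\mathbb E\Psi(D_0).
\]
Now drop the first bracket in \eqref{eqPerturb}, divide by $\tau$, and let $\tau$ tend to zero from each side. We get $\mathbb E_\mu\Psi(D)=\mathbb E\Psi(D_0)$, which proves the claim.

Under $\mu$, the subspaces $E_i$ have densities $f_i^p$, and
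\[
D=\frac{R_1\cdots R_r\,[E_1,\dots,E_r]^\lambda}{\Cscr_\lambda q^r}\prod_if_i(E_i)^{\lambda/(m+\lambda)} .
\]
Comparing the moments of order $2/\lambda$ of $D$ and $D_0$, and using \eqref{eqMean}, we obtain
\[
\int[E_1,\dots,E_r]^2\prod_if_i(E_i)^{(m+2)/(m+\lambda)}\,dE_i=\Cscr_2 .
\]
Each $f_i^{(m+2)/(m+\lambda)}$ has quasi-norm one in $L^{m/(m+2)}$, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmEXTREMAL}}

By Lemma \ref{lemTransfer} we may assume that $\lambda=2$. Let $f$ be $2$-extremal. In the first two steps we fix a unit vector $e$ and use the coordinates of Lemma \ref{lemChart}.

\smallskip
\noindent\textbf{Step 1}. \textit{Centering.}
By \eqref{eqKernel}, $\jb s^2v_i(E)$ is a real quadratic polynomial in $s$ for each fixed $E'$. Its coefficients are continuous in $E'$. Its quadratic part is positive definite, because $v_i$ has a positive lower bound. Let $z_i(E'):E'\to\F$ be the functional at which this polynomial is smallest; it depends continuously on $E'$. By Lemma \ref{lemRegular}, the function
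\[
F_i(E',s)=\jb s^{-m-2}f_i(E)=c_i\big(\jb s^2v_i(E)\big)^{-(m+2)/2}
\]
is even in $s$ about the point $z_i(E')$.

By Lemma \ref{lemChart}, up to fixed positive factors,
\[
\|f_i\|_p^p=\int F_i^p\,ds\,dE',\qquad
B(f)=\int\Delta^2\Big|\sum_is_i(x_i)\Big|^2\prod_iF_i\,ds_i\,dE_i' .
\]
Let $\hat f_i$ be the function which corresponds to $F_i(E',s+z_i(E'))$. It has the same quasi-norm as $f_i$. When the square is expanded about the centers, the mixed terms vanish by evenness. Thus, with the same normalization,
\[
B(f)=B(\hat f)+\int\Delta^2\Big|\sum_iz_i(E_i')(x_i)\Big|^2\prod_iF_i\,ds_i\,dE_i' .
\]
By Theorem \ref{thmMAIN} we have $B(\hat f)\geqslant B(f)$, so the last integral is zero. Since $F_i>0$ and the $z_i$ are continuous, we conclude that
\begin{equation}\label{eqRelation}
\sum_iz_i(E_i')(x_i)=0
\end{equation}
whenever the $E_i'$ span $V'$, $x_i\in E_i'$ and $\sum_ix_i=0$.

\smallskip
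\noindent\textbf{Step 2}. \textit{The centers come from one linear functional.}
Let $i\neq j$ and $0\neq x\in E_i'\cap E_j'$. If $E_i'\cap E_j'=x\F$, we can choose the remaining subspaces so that the whole tuple spans $V'$. Applying \eqref{eqRelation} to the relation $x-x=0$ gives
\[
z_i(E_i')(x)=z_j(E_j')(x).
\]
The pairs which meet only in $x\F$ are dense among the pairs containing $x$, so this identity holds for all of the latter. Hence there is a function $\ell:V'\to\F$ such that $z_i(E')=\ell|_{E'}$ for all $i$ and all $E'$.

The function $\ell$ is linear on every line, and we check that it is additive. This is trivial if $n=2$. If some $k_i\geqslant2$, any two vectors of $V'$ lie in a common $E_i'$, on which $\ell$ is linear. If all $k_i=1$ and $n\geqslant3$, take independent $x,y\in V'$, complete the lines through $x$, $y$ and $x+y$ to a spanning tuple, and apply \eqref{eqRelation}. So $\ell$ is linear in every case.

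Define
\[
g_e(x+ey)=x+e\big(2\ell(x)-y\big).
\]
This is an involution in $G$ whose $(-1)$-eigenspace is $e\F$. It maps $(E',s)$ to $(E',2z_i(E')-s)$, and $|g_e|_E=\jb{2z_i(E')-s}/\jb s$. The evenness of $F_i$ therefore says that $g_e$ belongs to the closed group
\[
G_f=\big\{g\in G:\ f_i(gE)\,|g|_E^{-m-2}=f_i(E)\ \text{for all }i\text{ and all }E\in\Gr_{k_i}\big\}.
\]

\smallskip
\noindent\textbf{Step 3}. \textit{Conclusion.}
Since $f_1$ is bounded above and below by positive constants, there is $C$ such that $C^{-1}\leqslant|g|_E\leqslant C$ for all $g\in G_f$ and $E\in\Gr_{k_1}$. Let $\eta_1\geqslant\dots\geqslant\eta_n$ be the singular values of $g\in G_f$. As $1\leqslant k_1\leqslant n-1$,
\[
\frac{\eta_1}{\eta_n}\leqslant\frac{\eta_1\cdots\eta_{k_1}}{\eta_{n-k_1+1}\cdots\eta_n}\leqslant C^2 .
\]
Also $\eta_1\cdots\eta_n=1$. Hence $G_f$ is compact, and it preserves some Hermitian inner product. In other words, there is $g_0\in G$ such that $g_0G_fg_0^{-1}$ consists of unitary maps.

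For each $e$, the map $g_0g_eg_0^{-1}$ is a unitary involution whose $(-1)$-eigenspace is the line through $g_0e$. It is therefore the reflection along that line. So $g_0G_fg_0^{-1}$ contains all reflections, and $G_f$ is transitive on every Grassmannian.

For $g\in G_f$ we have $|g_0|_{gE}|g|_E=|g_0g|_E=|g_0|_E$. It follows that $f_i(E)|g_0|_E^{m+2}$ is invariant under $G_f$, and hence constant. This completes the proof of Theorem \ref{thmEXTREMAL}. \qed

\begin{proof}[Proof of Corollary \ref{corMatrix}]
Let $n=2k$, so that $m=2dk$. Let $E_X=\{(v,Xv):v\in\F^k\}$ and $J(X)=|\det(I+X^*X)|^{1/2}$. Then
\[
[E_X,E_Y]=\frac{|\det(X-Y)|}{J(X)J(Y)} .
\]
Translations of $X$ are induced by elements of $G$. As in the proof of \eqref{eqMeasure}, it follows that $dE$ is a constant multiple of $J(X)^{-m}dX$.

This constant is the density at $X=0$ of $X=\Xi_2\Xi_1^{-1}$, where $\Xi_1$ and $\Xi_2$ are independent standard Gaussian $k\times k$ matrices. It equals
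\[
(2\pi)^{-dk^2/2}\,\mathbb E|\det\Xi_1|^{dk}=\kappa^{-1}.
\]
Now apply Theorems \ref{thmMAIN} and \ref{thmEXTREMAL} to the functions $E_X\mapsto J(X)^{m+\lambda}f_i(X)$. The constant becomes $\kappa^{2-2/p}\Cscr_\lambda=\kappa^{-\lambda/(dk)}\Cscr_\lambda$.

The extremal functions are the multiples of $(J(X)|g|_{E_X})^{-m-\lambda}$. Here $(J(X)|g|_{E_X})^2$ is the determinant of the Hermitian form $v\mapsto|g(v,Xv)|^2$. Completing the square shows that, up to positive factors, these forms are exactly the forms $T+(X-X_0)^*S(X-X_0)$ with $S$ and $T$ positive definite.
\end{proof}

\section{The limiting inequalities: Proof of Corollary \ref{corLIMIT}}

For (i), subtract $1$ from both sides of \eqref{eqMAIN}, divide by $\lambda$, and let $\lambda$ decrease to zero. For $0\leqslant z\leqslant1$ the quotient $(z^\lambda-1)/\lambda$ is nonpositive and decreases to $\ln z$. By monotone convergence, the left hand side tends to
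\[
\int\ln[E_1,\dots,E_r]\prod_if_i(E_i)\,dE_i .
\]
On the other side, $(f_i^p-f_i)/(p-1)$ increases to $f_i\ln f_i$ as $p$ increases to $1$, and $1-p=\lambda/(m+\lambda)$. Hence
\[
\|f_i\|_p=1-\frac\lambda m\int f_i\ln f_i\,dE+o(\lambda).
\]
Since $\Cscr_0=1$, part (i) follows. Equality for $f_i=1$ follows by differentiating \eqref{eqMean}.

For (ii), we may assume by monotone convergence that each $\phi_i$ has a positive lower bound. Let $P=\prod_i\int\phi_i^{-m}\,dE$, and apply \eqref{eqMAIN} to $f_i=\phi_i^{-m-\lambda}$. By the hypothesis, the left hand side is at most $P$. The right hand side equals $\Cscr_\lambda P^{1+\lambda/m}$. Thus
\[
P\leqslant\Cscr_\lambda^{-m/\lambda}\qquad\text{for every }\lambda>0 .
\]
By \eqref{eqMean}, $\Cscr_\lambda^{1/\lambda}$ tends to $\max[E_1,\dots,E_r]=1$ as $\lambda\to\infty$. Therefore $P\leqslant1$. \qed

\end{document}
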